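# A short proof of the regret bounds for online regression with Sobolev kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zadorozhnyi, Gaillard, Gerchinovitz and Rudi (2021) bounded the regret of the kernel forecaster KAAR on balls of $W_p^\beta([-1,1]^d)$, $p\ge2$, $\beta>d/p$. We give a short proof of their theorems, for the same algorithm and the same parameters. Instead of approximating the comparator, we test it against the residuals of ridge regression and apply Hölder's inequality. Beyond elementary analysis and linear algebra, the proof needs only the textbook representation of Sobolev functions as Bessel potentials. It also shows that KAAR attains the minimax rate $n^{1-\beta/d}$, up to a factor $n^\varepsilon$, on the whole range $d/p<\beta\le d/2$. The original analysis reached this rate only for $p=\infty$.

## 1. Introduction

We study adversarial online regression on $\mathcal X=[-1,1]^d$. In round $t$ a forecaster sees $x_t\in\mathcal X$, predicts $\hat y_t\in\mathbb R$, and then learns $y_t\in[-M,M]$. The data sequence is arbitrary. The regret against a function $f$ and against a class $\mathcal F$ is

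$$
R_n(f)=\sum_{t=1}^n(y_t-\hat y_t)^2-\sum_{t=1}^n(y_t-f(x_t))^2,\qquad R_n(\mathcal F)=\sup_{f\in\mathcal F}R_n(f).
$$

Throughout, $\mathcal F$ is the set of continuous functions in the ball of radius $R$ of $W_p^\beta(\mathcal X)$, where $\beta>d/p$.

Minimax rates for such classes go back to Rakhlin and Sridharan (2014). Explicit forecasters were designed by Vovk (2007), Gaillard and Gerchinovitz (2015), and Liautaud et al. (2025). Zadorozhnyi et al. (2021), cited below as ZGGR, analysed the Kernel Aggregating Algorithm for Regression (KAAR) of Gammerman et al. (2004) with a Sobolev kernel. Their main result covers comparators that are too rough to lie in the reproducing kernel Hilbert space (RKHS). Its proof combines band-limited approximation, Gagliardo–Nirenberg inequalities and scattered-data interpolation. Section 5 gives more detail on earlier work.

**Overview of the results and outline.** The regret of KAAR is controlled by a vector $r$ of ridge residuals, about which two things are known. Its $\ell_1$ norm is at most $Mn$, and its kernel energy $r^\top Kr$ enters the regret with a negative sign. Interpolating between these two facts gives a single bound, Theorem 5. Both upper bounds of ZGGR follow by choosing one exponent in it. Table 1 lists the rates.

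| Regime | KAAR, by ZGGR | KAAR, this paper | Lower bound |
|---|---|---|---|
| $\beta>d/2$ | $n^{\frac d{2\beta+d}+\varepsilon}\log n$ | $n^{\frac d{2\beta+d}+\varepsilon}$ | $n^{\frac d{2\beta+d}}$ |
| $d/p<\beta\le d/2$ | $n^{1-\frac\beta d\frac{p-d/\beta}{p-2}+\varepsilon}\log n$ | $n^{1-\frac\beta d+\varepsilon}$ | $n^{1-\frac\beta d}$ |

*Table 1: Regret rates on balls of $W_p^\beta(\mathcal X)$, $p\ge2$. Here $\varepsilon>0$ is arbitrarily small.*

Section 2 sets up the notation. Sections 3 and 4 state the upper and lower bounds, and Section 5 compares methods. Complete proofs are in the appendices.

## 2. Notation and background

Constants $c,C>0$ may depend on the fixed parameters $d,s,\beta,p,q,\varepsilon,M,R$. They never depend on $n$, $\tau$, $f$ or the data. We write $|\cdot|$ for the Euclidean norm, $q'=q/(q-1)$, and $\hat g(\omega)=\int g(x)e^{-i\omega\cdot x}dx$.

### 2.1 Kernels and effective dimension

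For $s>d/2$, the Sobolev (Matérn) kernel is

$$
k(x,x')=\int_{\mathbb R^d}e^{i\omega\cdot(x-x')}w(\omega)\,d\omega,\qquad w(\omega)=(2\pi)^{-d/2}(1+|\omega|^2)^{-s}.
$$

ZGGR write the same kernel with a Bessel function; see Wendland (2005, Theorem 6.13). Let $K_t=(k(x_i,x_j))_{i,j\le t}$ and $K=K_n$. With $z_\omega=(e^{i\omega\cdot x_t})_{t\le n}\in\mathbb C^n$,

$$
K=\int z_\omega z_\omega^*\,w(\omega)\,d\omega,\qquad\text{so that}\qquad a^*Ka=\int|z_\omega^*a|^2\,w(\omega)\,d\omega\quad(a\in\mathbb C^n).\tag{1}
$$

The effective dimension at scale $\tau>0$ is $d_{\rm eff}(\tau)=\operatorname{tr}\big((K+\tau I)^{-1}K\big)$.

### 2.2 Sobolev spaces

Write $\beta=\lfloor\beta\rfloor+\sigma$. The norm of $W_p^\beta(\mathcal X)$ is the sum of the $L_p$ norms of the derivatives of order at most $\lfloor\beta\rfloor$. If $\sigma>0$, one adds the Gagliardo seminorms

$$
\Big(\iint_{\mathcal X^2}\frac{|D^\alpha f(x)-D^\alpha f(x')|^p}{|x-x'|^{d+\sigma p}}\,dx\,dx'\Big)^{1/p}
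$$

of the derivatives of order $\lfloor\beta\rfloor$. For $p=\infty$ these are $\sigma$-Hölder seminorms, and $1/p$ means $0$.

Let $h_\lambda$ be the Gaussian density with $\hat h_\lambda(\omega)=e^{-\lambda|\omega|^2}$. The Bessel kernel of order $b>0$ is the even function

$$
G_b=\frac1{\Gamma(b/2)}\int_0^\infty\lambda^{b/2-1}e^{-\lambda}h_\lambda\,d\lambda,\qquad \hat G_b(\omega)=(1+|\omega|^2)^{-b/2}.\tag{2}
$$

We quote one classical fact about Sobolev spaces.

**Fact 1.** *Let $2\le q\le p\le\infty$, $q<\infty$ and $0<b<\beta$. Every $f\in W_p^\beta(\mathcal X)$ equals $G_b*u$ almost everywhere on $\mathcal X$, for some $u$ with $\|u\|_{L_q(\mathbb R^d)}\le C\|f\|_{W_p^\beta}$. If $p=q=2$, one may also take $b=\beta$.*

Indeed, for $\beta'\in(b,\beta)$ close to $\beta$, there are bounded maps

$$
W_p^\beta(\mathcal X)\hookrightarrow W_q^{\beta'}(\mathcal X)\longrightarrow W_q^{\beta'}(\mathbb R^d)\hookrightarrow G_b*L_q(\mathbb R^d).
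$$

The first is Hölder's inequality in the Gagliardo integral; for integer $\beta$, see Di Nezza et al. (2012, Proposition 2.2). The second is the extension operator (Grisvard, 1985, Theorem 1.4.3.1). The third is in Adams (1975, Theorem 7.63). For $p=q=2$ the chain also holds with $b=\beta'=\beta$.

### 2.3 KAAR

Let $e_t$ be the last coordinate vector of $\mathbb R^t$. KAAR with parameters $s>d/2$ and $\tau>0$ predicts

$$
\hat y_t=(y_1,\dots,y_{t-1},0)\,(K_t+\tau I)^{-1}K_te_t.\tag{3}
$$

## 3. Main results: upper bounds on the regret of KAAR

### 3.1 Key preliminary results

We start from the classical guarantee for KAAR, written in dual form. In this form the comparator need not belong to the RKHS.

**Proposition 2.** *Let $r=(I+K/\tau)^{-1}(y_1,\dots,y_n)^\top$. Then $\|r\|_1\le Mn$, and every function $f:\mathcal X\to\mathbb R$ satisfies*

$$
R_n(f)\le 2\sum_{t=1}^n r_tf(x_t)-\frac{r^\top Kr}{\tau}+M^2\log\det(I+K/\tau).
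$$

Two lemmas bound the positive terms. Call a finite $q\in[2,p]$ **admissible** if $q\beta>2s$, or if $p=q=2$ and $s=\beta$.

**Lemma 3.** *If $q$ is admissible, then for all $f\in\mathcal F$ and $r\in\mathbb R^n$,*

$$
\Big|\sum_{t=1}^n r_tf(x_t)\Big|\le C\,\|r\|_1^{1-2/q}\,(r^\top Kr)^{1/q}.
$$

**Lemma 4.** *For all inputs and all $\tau>0$, both $d_{\rm eff}(\tau)$ and $\log\det(I+K/\tau)$ are at most $C(n/\tau)^{d/(2s)}$.*

Together they give the main bound.

**Theorem 5.** *Let $s>d/2$ and let $q$ be admissible. For all $n\ge1$, all $\tau>0$ and all data, KAAR satisfies*

$$
R_n(\mathcal F)\le C\,n\Big(\frac\tau n\Big)^{\frac1{q-1}}+C\Big(\frac n\tau\Big)^{\frac d{2s}}.
$$

Proposition 2 and the two lemmas are proved in Appendices A–C. Theorem 5 and the next two theorems are proved in Appendix D.

### 3.2 The smooth case $\beta>d/2$

**Theorem 6.** *Let $p\ge2$, $\beta>d/2$, $s=\beta$ and $\tau=n^{d/(2\beta+d)}$. For every $\varepsilon>0$,*

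$$
R_n(\mathcal F)\le Cn^{\frac d{2\beta+d}+\varepsilon}.
$$

*If $p=2$, this also holds with $\varepsilon=0$.*

### 3.3 The hard case $d/p<\beta\le d/2$

**Theorem 7.** *Let $p>2$, $d/p<\beta\le d/2$, $0<\varepsilon<\beta-d/p$ and $s=d/2+\varepsilon$. Then*

$$
R_n(\mathcal F)\le Cn/\tau\qquad\text{whenever }0<\tau\le n^{(\beta-\varepsilon)/d}.
$$

*In particular:*

*(i) With $\theta=\frac p{(p-2)d}$, the choice $\tau=n^{1-\frac{d(1-1/p)-(\beta-\varepsilon)}{d(1-2/p)}}$ gives $R_n(\mathcal F)\le Cn^{1-\frac\beta d\frac{p-d/\beta}{p-2}+\varepsilon\theta}$.*

*(ii) The choice $\tau=n^{(\beta-\varepsilon)/d}$ gives $R_n(\mathcal F)\le Cn^{1-\frac\beta d+\frac\varepsilon d}$.*

*Statement (i) remains true for $\varepsilon\ge\beta-d/p$.*

Theorems 6 and 7(i) are the two upper bounds of ZGGR (their Sections 3.2 and 3.3), with their parameters and without their factor $\log n$. Statement (ii) says that their tuning for $p=\infty$ works for every $p>d/\beta$.

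**Remark 8.** The theorems also hold if $k$ is replaced by the kernel of any equivalent Hilbert norm, such as that of $W_2^s(\mathcal X)$. Proposition 2 holds for every kernel. Moreover, $r^\top Kr$ is the squared dual norm of $f\mapsto\sum_tr_tf(x_t)$, so the new Gram matrix lies between $cK$ and $CK$. Both lemmas therefore carry over.

## 4. Lower bounds

The matching lower bound of ZGGR also has a direct proof, given in Appendix E.

**Theorem 9.** *Let $1\le p\le\infty$ and $\beta>d/p$. For every forecaster and every $n\ge1$, there is a data sequence on which*

$$
R_n(\mathcal F)\ge\begin{cases}c\,n^{1-\beta/d}&\text{if }\beta\le d/2,\\ c\,n^{d/(2\beta+d)}&\text{if }\beta>d/2.\end{cases}
$$

Hence KAAR is minimax optimal up to a factor $n^\varepsilon$ for all $p\ge2$ and $\beta>d/p$.

## 5. Discussion

### 5.1 Comparison with earlier proofs

**The comparator.** ZGGR replace $f$ by a band-limited function, estimate its RKHS norm and its uniform error, and balance three terms over the bandwidth and $\tau$. The uniform estimate costs $d/p$ derivatives, which is why their exponent depends on $p$. Lemma 3 replaces this whole step.

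Their argument also uses two inclusions that fail for $p>2$. The inclusion $W_p^\beta\subset W_2^\beta$ is false for non-integer $\beta$ (Mironescu and Sickel, 2015), and $W_p^\beta\subset W_2^{\beta p/2}$ would raise the order of smoothness. We use neither, so our proof confirms their bounds in these cases.

**The effective dimension.** The sharp estimate in Lemma 4 is due to Janz et al. (2026), and we use their integral identity to pass to the log-determinant. Like ZGGR, they reach the Sobolev case through low-rank approximation and sampling inequalities for functions that vanish on a grid. Here one Cauchy–Schwarz inequality does that work. The function we integrate is the ridge leverage function of Bach (2017) and Avron et al. (2017). The latter bound it for the Gaussian kernel using windowed plane waves, an idea we borrow.

Lemma 4 is needed only in the smooth case. For Theorem 7, the bound $\log\det(I+K/\tau)\le\operatorname{tr}K/\tau$ suffices.

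**Other ingredients.** Inequality (4) below is the bound of Vovk (2001), Azoury and Warmuth (2001) and Gammerman et al. (2004). Its telescoping proof is close to Zhdanov and Kalnishkan (2010). The residuals $r$ are, up to scaling, the dual variables of Saunders et al. (1998). Lemma 3 is an interpolation inequality of negative order, proved with the classical formula (2) (Stein, 1970, Chapter V). Appendix E applies the standard random-label argument directly to bump functions like those of ZGGR, so the sequential fat-shattering dimension is not needed.

### 5.2 Comparison with other forecasters

Vovk (2007) obtained regret $n^{1-1/q}$ on Sobolev balls with integrability $q$ by defensive forecasting, which also works by controlling residuals. Zhdanov et al. (2010) obtained that rate using Bessel potentials and KAAR, with a kernel built from inputs known in advance. Theorem 5 with $\tau=n^{1/q}$ gives it for a fixed Matérn kernel and inputs revealed online.

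The wavelet forecaster of Liautaud et al. (2025) attains the minimax exponents on Besov balls and adapts to the smoothness. The rate in Theorem 7(ii) is therefore known to be attainable. To our knowledge, it was not known that KAAR attains it for finite $p$. Our bounds keep a factor $n^\varepsilon$ for $p>2$, and the tuning uses $n$ and $\beta$.

# Appendices

## A. Proof of Proposition 2

Put $Y_t=(y_1,\dots,y_t)^\top$, $B_t=(I+K_t/\tau)^{-1}$ and $\rho_t=e_t^\top B_te_t\in(0,1]$. Since $(K_t+\tau I)^{-1}K_t=I-B_t$, formula (3) says that $e_t^\top B_tY_t=\rho_ty_t-\hat y_t$. Block inversion gives

$$
B_t=\begin{pmatrix}B_{t-1}&0\\0&0\end{pmatrix}+\frac{B_te_te_t^\top B_t}{\rho_t},\qquad \det B_t=\rho_t\det B_{t-1},
$$

where $B_0$ is empty and $\det B_0=1$. Therefore

$$
Y_t^\top B_tY_t-Y_{t-1}^\top B_{t-1}Y_{t-1}=\frac{(\rho_ty_t-\hat y_t)^2}{\rho_t}\ge(y_t-\hat y_t)^2-(1-\rho_t)y_t^2.
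$$

Sum over $t$ and use $1-\rho_t\le-\log\rho_t$. With $Y=Y_n$ and $r=B_nY$, we get

$$
\sum_{t=1}^n(y_t-\hat y_t)^2\le r^\top Y+M^2\log\det(I+K/\tau).\tag{4}
$$

Let $F=(f(x_t))_{t\le n}$. Expanding the squares and using $Y=r+Kr/\tau$,

$$
r^\top Y-|Y-F|^2=2r^\top F-\frac{r^\top Kr}\tau-|Y-F-r|^2.
$$

Dropping the last term and substituting in (4) proves the regret bound. Finally, $\|r\|_1\le\sqrt n\,|r|\le\sqrt n\,|Y|\le Mn$. ∎

## B. Proof of Lemma 3

Suppose first that $q\beta>2s$, and fix $b\in(2s/q,\beta)$. Let $H_\lambda=\sum_tr_th_\lambda(\cdot-x_t)$, whose Fourier transform is $e^{-\lambda|\omega|^2}z_\omega^*r$. Since $e^{-2\lambda|\omega|^2}\le C(1+\lambda^{-s})w(\omega)$, the triangle inequality and Plancherel's theorem with (1) give

$$
\|H_\lambda\|_{L_1}\le\|r\|_1,\qquad\|H_\lambda\|_{L_2}^2\le C(1+\lambda^{-s})\,r^\top Kr.
$$

By Hölder's inequality, $\|H_\lambda\|_{L_{q'}}\le\|H_\lambda\|_{L_1}^{1-2/q}\|H_\lambda\|_{L_2}^{2/q}$. Now integrate over $\lambda$ as in (2). The function $g=\sum_tr_tG_b(\cdot-x_t)$ satisfies

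$$
\|g\|_{L_{q'}}\le C\,\|r\|_1^{1-2/q}(r^\top Kr)^{1/q},\tag{5}
$$

because $\int_0^\infty\lambda^{b/2-1}e^{-\lambda}(1+\lambda^{-s})^{1/q}d\lambda$ is finite for $b>2s/q$.

In the remaining case, $p=q=2$ and $s=\beta$, take $b=s$. Then (5) is Plancherel's theorem with (1).

Applied to a single point, (5) shows that $G_b\in L_{q'}$. So the function $G_b*u$ of Fact 1 is continuous, and it equals $f$ everywhere on $\mathcal X$. Hence

$$
\Big|\sum_tr_tf(x_t)\Big|=\Big|\int ug\Big|\le\|u\|_{L_q}\|g\|_{L_{q'}},
$$

and Fact 1 and (5) finish the proof. ∎

## C. Proof of Lemma 4

Fix a Schwartz function $\psi$ with $\hat\psi=1$ on $\mathcal X$. Then $z_\omega^*a=\int\psi(\xi)\,z_{\omega+\xi}^*a\,d\xi$ for every $a\in\mathbb C^n$. By Cauchy–Schwarz, (1), and $1+|\omega+\xi|^2\le2(1+|\omega|^2)(1+|\xi|^2)$,

$$
|z_\omega^*a|^2\le a^*Ka\int\frac{|\psi(\xi)|^2}{w(\omega+\xi)}\,d\xi\le C\,\frac{a^*Ka}{w(\omega)}.
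$$

Take $a=(K+\tau I)^{-1}z_\omega$ and put $\ell(\omega)=z_\omega^*a=a^*(K+\tau I)a$. Since $a^*Ka\le\ell(\omega)$, the last display gives $\ell(\omega)w(\omega)\le C$. Also $\ell(\omega)\le|z_\omega|^2/\tau=n/\tau$. By (1),

$$
d_{\rm eff}(\tau)=\int\ell(\omega)w(\omega)\,d\omega\le C\int\min\Big\{1,\frac n\tau|\omega|^{-2s}\Big\}d\omega\le C\Big(\frac n\tau\Big)^{\frac d{2s}},
$$

where the last step is a rescaling of $\omega$ and uses $2s>d$. Finally, diagonalising $K$ shows that

$$
\log\det(I+K/\tau)=\int_\tau^\infty d_{\rm eff}(v)\,\frac{dv}v\le C\Big(\frac n\tau\Big)^{\frac d{2s}}.\qquad∎
$$

## D. Proofs of Theorems 5, 6 and 7

**Theorem 5.** Take $r$ as in Proposition 2. Lemma 3, the bound $\|r\|_1\le Mn$ and Young's inequality give

$$
2\sum_tr_tf(x_t)\le Cn^{1-2/q}\tau^{1/q}\Big(\frac{r^\top Kr}\tau\Big)^{1/q}\le Cn\Big(\frac\tau n\Big)^{\frac1{q-1}}+\frac{r^\top Kr}\tau.
$$

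Insert this in Proposition 2. The two energy terms cancel, and Lemma 4 bounds the log-determinant. ∎

**Theorem 6.** The exponent $q=\min\{p,2+\varepsilon\}$ is admissible. In Theorem 5, the second term is $C\tau$. The first is $C\tau(n/\tau)^{(q-2)/(q-1)}\le C\tau n^{q-2}$. Here $q-2\le\varepsilon$, and $q-2=0$ if $p=2$. ∎

**Theorem 7.** Take $q=d/(\beta-\varepsilon)$. Then $2<q<p$ and $q\beta=d+q\varepsilon>2s$, so $q$ is admissible. The hypothesis on $\tau$ reads $\tau^q\le n$, so both terms in Theorem 5 are at most $Cn/\tau$. This proves the main claim and (ii).

In (i) we have $\tau=n^{\theta(\beta-\varepsilon-d/p)}$, and the stated bound is exactly $Cn/\tau$. The main claim applies because $2(\beta-\varepsilon)\le d$ implies

$$
\theta(\beta-\varepsilon-d/p)=\frac{\beta-\varepsilon-d/p}{d(1-2/p)}\le\frac{\beta-\varepsilon}d.
$$

If $\varepsilon\ge\beta-d/p$, then $\tau\le1$ in (i). In that case (4) alone gives $R_n(f)\le M^2n+M^2\operatorname{tr}K/\tau\le Cn/\tau$. ∎

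## E. Proof of Theorem 9

Let $m=\lfloor n^{1/d}\rfloor$ if $\beta\le d/2$, and $m=\lfloor n^{1/(2\beta+d)}\rfloor$ otherwise. In both cases $N:=m^d\le n\le(2m)^{2\beta+d}$. Cut $\mathcal X$ into $N$ equal cubes with centres $v_1,\dots,v_N$. Fix $\phi\in C_c^\infty((-1,1)^d)$ with $\phi(0)=1$, and set

$$
f_\eta(x)=\gamma\sum_{j=1}^N\eta_j\,\phi\big(m(x-v_j)\big),\qquad\eta\in\{\pm1\}^N,\quad\gamma=c_0m^{-\beta}.
$$

**These functions lie in $\mathcal F$.** The summands have disjoint supports, so the derivatives of $f_\eta$ of order $i\le\lfloor\beta\rfloor+1$ are bounded by $C\gamma m^i$. For derivatives of order $\lfloor\beta\rfloor$ it follows that

$$
|D^\alpha f_\eta(x)-D^\alpha f_\eta(x')|\le C\gamma m^{\lfloor\beta\rfloor}\min\{1,m|x-x'|\}.
$$

If $\sigma>0$, the Gagliardo seminorm is therefore at most $C\gamma m^\beta$. For $p=\infty$ this is immediate. For $p<\infty$, use $\int_{\mathbb R^d}\min\{1,m|v|\}^p|v|^{-d-\sigma p}dv=Cm^{\sigma p}$. Thus $\|f_\eta\|_{W_p^\beta}\le Cc_0$, and $f_\eta\in\mathcal F$ when $c_0$ is small.

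**Random labels.** Let the inputs cycle through the centres, so that $v_j$ appears $n_j\ge n/(2N)$ times. Draw the labels independently and uniformly from $\{\pm M\}$. Every forecaster then has expected total loss at least $nM^2$.

Let $S_j$ be the sum of the labels at $v_j$. Hölder's inequality and $\mathbb ES_j^4\le3(\mathbb ES_j^2)^2$ give $\mathbb E|S_j|\ge M\sqrt{n_j/3}$. When $\eta_j$ has the sign of $S_j$ for every $j$, the loss of $f_\eta$ is $nM^2-2\gamma\sum_j|S_j|+n\gamma^2$. Hence

$$
\mathbb E\,R_n(\mathcal F)\ge\gamma\Big(2M\sqrt{nN/6}-n\gamma\Big).
$$

The inequality $n\le(2m)^{2\beta+d}$ gives $n\gamma\le2^{\beta+d/2}c_0\sqrt{nN}$. For small $c_0$ we obtain $\mathbb E\,R_n(\mathcal F)\ge c\sqrt n\,m^{d/2-\beta}$. The two choices of $m$ give the two stated rates, and some label sequence achieves at least this expectation. ∎
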